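# High moments of multifractal correlations in spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that the moments of the spin-glass correlation function decay with a nonlinear family of exponents $\tau(q)$, and suggest that $\tau(q)\sim\log q$. We prove multifractality for the critical Gaussian Ising spin glass on the Migdal–Kadanoff lattice of any integer dimension $D\ge3$, both in equilibrium and after a quench. We also determine the order of growth: $\tau(q)\asymp(\log q)^{D/(D-1)}$. The same law holds at any conventional critical point of hierarchical lattices built from arbitrarily large cubic cells. For the Edwards–Anderson model in $6-\epsilon$ dimensions, we sum the leading power of $q$ at every order of perturbation theory and obtain a closed-form spectrum. The three-dimensional cubic lattice remains open.

---

A disordered system can be scale invariant without having a single decay exponent. Different moments of its correlation function are then controlled by different rare regions, and each moment has its own power law [1].

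Baity-Jesi et al. [2] found this behavior in simulations of the aging three-dimensional Ising spin glass. For $C_4=\langle S_xS_y\rangle^2$, at a distance $r$ equal to the coherence length, they measured

$$M_q(r)\equiv\overline{C_4^{\,q}}\sim r^{-\tau(q)}$$

with nonlinear $\tau$, both at and below $T_c$. Their data fit two forms, one asymptotically linear in $q$ and one logarithmic. They favored the logarithm, and asked whether equilibrium correlations in the spin-glass phase are multifractal too. Equilibrium simulations in long prisms have since found multifractality, again compatible with a logarithm [3].

Other work concerns the critical point. Thill and Hilhorst [4] obtained multifractal correlations in low dimension from an approximate picture of independent nested surfaces. Multifractality of the local order parameter was observed numerically on hierarchical lattices [5]. Near six dimensions, the exponents are known to one loop [6] and, recently, to three loops [7]. A finite loop order gives a polynomial in $q$, so it cannot decide the behavior of high moments. On hierarchical lattices, low-temperature order has been proved [8, 9]. We know of no earlier proof of power-law multifractality for a frustrated spin glass.

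Here we give such a proof on hierarchical lattices and settle the order of growth of $\tau(q)$ there. We also extend the Euclidean calculation, at leading power in $q$, to all loop orders.

## Results

Our lattices are generated by repeatedly replacing each bond with a cell of linear size $s$. The cell is either the Migdal–Kadanoff *diamond* or a block of the $D$-dimensional *cubic* lattice. Let $K_k$ be the exact renormalized coupling at scale $s^k$, in units of the temperature. We call a temperature *critical* if

$$\{K_k\}_{k\ge0}\ \text{is tight},\qquad \liminf_{k\to\infty}P(K_k\ge1+\log s)>0. \tag{1}$$

This holds, for example, whenever the flow converges to a fixed distribution with unbounded support.

We study *bulk pairs* of sites, which make up all but a fraction $O(r^{-c})$ of the pairs at distance $r$. Full definitions are in **Methods**. Throughout,

$$\gamma=\frac{D}{D-1}.$$

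**Theorem 1 (equilibrium).** At a critical temperature there are constants $c,C,\alpha_0>0$ with the following properties. Each inequality holds for $r$ large enough, depending on $q,q'$ or $\alpha$, uniformly in the bulk pair and the system size.

(i) For every $q\ge2$,
$$r^{-C(\log q)^\gamma}\le M_q(r)\le r^{-c(\log q)^\gamma}.$$

(ii) For every $0<q<q'$ there is $\kappa>0$ such that
$$M_{q'}(r)^{1/q'}\ge r^{\kappa}\,M_q(r)^{1/q}.$$

(iii) For every $0<\alpha<\alpha_0$,
$$r^{-C|\log\alpha|^\gamma}\le P(C_4\ge r^{-\alpha})\le r^{-c|\log\alpha|^\gamma}.$$

Part (ii) contains both signatures measured in [2]. First, $M_2/M_1^2$ diverges as a power of $r$. Second, by Markov's inequality the median of $C_4$ is at most $4M_{1/2}^2\le4r^{-\kappa}M_1$, so it is smaller than the mean by a power of $r$.

Next, start from infinite temperature and run Metropolis dynamics at a critical temperature. Let $M_q(r,t_w)$ be the $q$-th moment of $\langle S_x(t_w)S_y(t_w)\rangle^2$, averaged over samples and over the copies of a bulk pair in the lattice.

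**Theorem 2 (quench).** There is $c_0>0$, and for each $q>0$ there are $A_q,r_q<\infty$, all independent of the system size, such that the following holds. If $r_q\le r\le c_0(\log t)^{1/(D-1)}$, then

$$A_q^{-1}\le\frac{M_q(r,t_w)}{M_q(r)}\le A_q$$

for all $t_w\in[t,2t]$ outside a set of length at most $t^{7/8}$. Statements (i)–(iii) therefore hold off equilibrium as well.

**Proposition.** Take the diamond cell with $s=2$ and $D\ge3$. Let the couplings have a symmetric density that is nonincreasing in $|J|$. Then
$$\beta_c=\sup\{\beta:K_k\to0\text{ in probability}\}$$
is positive and finite, and (1) holds at $\beta_c$.

Thus both theorems are unconditional for Gaussian couplings on the standard three-dimensional Migdal–Kadanoff lattice, where $\gamma=3/2$.

Our last result is a field-theoretic calculation, not a rigorous theorem. For the critical Edwards–Anderson model in $D=6-\epsilon$, the highest powers of $q$ in the perturbation series sum to

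$$\tau(q)=\frac{2+3u^2-5u^6}{6\epsilon},\qquad u-u^5=4\epsilon q, \tag{2}$$

on the branch with $u=1$ at $q=0$. Corrections are $O(1)$ at fixed $\epsilon q$. Expanding gives the leading coefficient at every loop order:

$$\tau(q)=4q-2\epsilon q^2-\tfrac{10}{3}\epsilon^2q^3-10\epsilon^3q^4-\tfrac{77}{2}\epsilon^4q^5-\cdots. \tag{3}$$

## Discussion

As in [2], write the probability that $C_4\approx r^{-\alpha}$ as $r^{f(\alpha)}$. The Legendre transform of (2) is

$$f(\alpha)=-\frac1{6\epsilon}\Big(1-\frac{\alpha^2}{16}\Big)^2\Big(2+\frac{\alpha^2}{16}\Big). \tag{4}$$

This perturbative branch ends at $\epsilon q=5^{-5/4}$. Nonperturbative rare regions may take over earlier, so (4) should not be continued to $\alpha=0$.

Theorem 1 describes that end of the spectrum. It gives $-f(\alpha)\asymp|\log\alpha|^\gamma$, in the cumulative sense of (iii). On our lattices the exponents are unbounded, sublinear and faster than logarithmic. Neither fitting form of [2] has the correct asymptotics there.

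The mechanism is simple. A pair dominates $M_q$ when, at every scale, the domain walls separating its sites cost a free energy $h$ of order $\log q$. Divide the region at one scale into $m^D$ boxes. Strengthening them all has probability $e^{-O(m^D)}$, and a wall must cross $m^{D-1}$ of them. The cost per scale is therefore $h^\gamma$. Monthus and Garel [10] related tail exponents of couplings to dimension in this way, by saddle-point arguments on diamond lattices. The counting does not use the hierarchy, so we conjecture the same law at $T_c$ on the three-dimensional cubic lattice.

Our results have the following limits.

- They do not cover the cubic lattice below $T_c$, which is the main setting of [2]. On the diamond lattice, $C_4$ does not decay at low temperature [9].
- For $\pm J$ couplings, cubic cells or $s>2$, condition (1) is a hypothesis.
- We bound the lower and upper limits of $-\log M_q/\log r$, but do not prove that they coincide.
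- The range of $r$ in Theorem 2 is the one expected from activated dynamics. We do not prove a matching upper bound on the coherence length.

## Methods

### Model

Fix an integer $D\ge3$ and an even $s\ge2$, and put $b=s^{D-1}$. The diamond cell has two *poles* joined by $b$ disjoint lines of $s$ bonds. The lines are labelled by $\{1,\dots,s\}^{D-1}$. The cubic cell also has transverse bonds, which join corresponding inner sites of lines with nearest-neighbor labels. Let $N$ be the number of bonds in the cell.

A $0$-block is a bond. A $(k+1)$-block is a cell whose bonds are replaced by $k$-blocks. The lattice is an $H$-block with free poles.

The Boltzmann weight is $\exp(\beta\sum_eJ_eS_e)$, where $S_e$ is the product of the spins at the ends of $e$. The $J_e$ are independent, identically distributed, symmetric and not identically zero, and all their exponential moments are finite. An overline denotes the average over them. The dynamics is in continuous time, with one attempted flip per site per unit time. Constants $c,C$ may change from line to line.

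Summing over the inner spins of a $k$-block replaces it by a single coupling $K=\frac12\log(Z_{++}/Z_{+-})$. This defines the symmetric variable $K_k$. We use three standard facts about a network with couplings $K_e$.

- **(F1)** We have $|\partial K/\partial K_e|\le1$. Also $|K|\le\sum|K_e|$ over any cut separating the poles, as one sees by flipping one side of the cut.
- **(F2)** If all $K_e\ge0$, then $K$ and all two-spin correlations are nonnegative and nondecreasing in each $K_e$ (Griffiths' inequalities).
- **(F3)** Parallel couplings add. In series, the $\tanh K_e$ multiply. Hence $e^{-2|K|}\le\sum_e e^{-2|K_e|}$, and $s$ bonds in series give $|K|\ge\min|K_e|-\frac12\log s$.

Specify $x$ and $y$ as endpoints of two marked bonds. Let $B_0\subset B_1\subset\cdots$ be the blocks containing the bond of $x$. Let $B_n$, with $n<H$, be the first that also contains the bond of $y$. The distance is $r=s^n$. The *copies* of the pair are its images in all the $(n+1)$-blocks.

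An even $k\le n-3$ is *interior* if $B_k$ and $B_{k+2}$ share no pole. The pair is *bulk* if at least $n/8$ values of $k$ are interior. This excludes sites that stay next to poles of unbounded degree, which have no Euclidean counterpart.

The block $B_{k+1}$ contains at most one pole of $B_{k+2}$, and only $b\le N/2$ of its sub-blocks touch that pole. For a random bond, the even levels are therefore interior independently, each with probability at least $1/2$. Hoeffding's inequality shows that the fraction of non-bulk pairs is $O(r^{-c})$.

### The distribution of the renormalized couplings

**Lemma 1.** Assume (1).

(a) For $h\ge h_0$ and all $k$, $\;P(|K_k|>h)\le\exp[-ch\min(h^{1/(D-1)},s^k)]$.

(b) For $h\ge1$ and $k\ge k_1(h)$, $\;P(K_k\ge h)\ge\exp(-Ch^\gamma)$.

(c) For each $\eta>0$, $\;\inf_{k\ge1}P(|K_k|\le\eta)>0$.

*Proof.* (a) By tightness, choose $A$ with $P(|K_k|>A)\le4^{-b-2}$ for all $k$. Choose $\lambda>0$ with $e^{\lambda A}\le3/2$ and $\overline{e^{\lambda|K_0|}}\le2$.

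Suppose that $\overline{e^{\lambda|K_k|}}\le2$. A cell has $s$ disjoint cuts of $b$ bonds, so a $(k+j)$-block has $s^j$ disjoint cuts of $b^j$ $k$-blocks. By (F1), Markov's inequality and independence,

$$P(|K_{k+j}|>h)\le\min\big(1,\,2^{b^j}e^{-\lambda h}\big)^{s^j}. \tag{5}$$

Taking $j=1$ and using $s\ge2$ gives

$$\overline{e^{\lambda|K_{k+1}|}}\le\tfrac32+\int_0^\infty\min\big(4^{-b-2},\,4^bv^{-2}\big)\,dv=2.$$

By induction, (5) holds at every level. For $h\ge1/\lambda$, apply it from level $k-j$, where $j\le k$ is the largest integer with $b^j\le\lambda h$. The bound is $\exp[-(1-\log2)\lambda hs^j]$, which proves (a).

(b) Put $p_j=P(K_{k+j}\ge b^j+\log s)$. By (1), $p_0$ is bounded below for large $k$. Suppose that the $sb$ longitudinal couplings of a cell are at least $b^j+\log s$, and that the transverse ones are nonnegative. Then (F2) and (F3) give

$$K\ge b\big(b^j+\tfrac12\log s\big)\ge b^{j+1}+\log s.$$

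Thus $p_{j+1}\ge2^{-N}p_j^{\,sb}$, and $-\log p_j\le C(sb)^j=Cb^{j\gamma}$. Take the least $j$ with $b^j\ge h$.

(c) By tightness, some interval of length $\eta/N$ contains $|K_k|$ with probability bounded below uniformly in $k$. Pick $a$ in this interval. Give all bonds of a cell the value $a$, except for those at the first pole whose line has first label at most $s/2$. Give these the value $-a$.

Reflecting the first label and flipping the first pole is then a symmetry, so $K=0$. With probability bounded below, all $N$ actual couplings lie within $\eta/N$ of this pattern. In that case $|K_{k+1}|\le\eta$ by (F1). ∎

Write $z_e=\tanh K_e$. For a multilinear polynomial $U$, let $\|U\|$ be its largest absolute coefficient. By (1), there is $\delta>0$ with $P(K_k\ge1)\ge\delta$ for all large $k$.

**Lemma 2.** If $U$ is multilinear in the $z_e$ of $m$ independent couplings of large enough level, then $P(|U|\ge2^{-m}\|U\|)\ge\delta^m$.

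*Proof.* With probability at least $(2\delta)^m$, all $|z_e|\ge1/2$. Given such moduli, orthogonality of the monomials shows that the mean of $U^2$ over signs is at least $4^{-m}\|U\|^2$. At least one of the $2^m$ equally likely sign patterns reaches this value. ∎

### Computation of the moments

We now prove Theorem 1. Replace by a single edge each maximal sub-block of $B_n$ that contains neither marked bond. Replace the exterior of $B_n$ by one more edge. The resulting connected graph $\Gamma$ has the same $C_4$. Its couplings are independent and symmetric. Besides the exterior edge, it has at most $2N$ edges of each level $k<n$.

For interior $k$, the *shell* $\mathcal S_k$ consists of the other sub-blocks of $B_{k+1}$ besides $B_k$, and the other sub-blocks of $B_{k+2}$ besides $B_{k+1}$. It has $m=2(N-1)$ edges. Deleting it isolates $B_k$, and so separates $x$ from $y$. Different shells are disjoint. They play the role of the nested surfaces of [4].

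*Upper bound in (i).* We use the cluster construction of [11]. Given the spins, keep each satisfied edge independently with probability $1-e^{-2|K_e|}$. The joint law is invariant under flipping any cluster of kept edges. Hence $|\langle S_xS_y\rangle|$ is at most the probability that $x$ and $y$ are connected.

Put $\Sigma_k=\sum_{e\in\mathcal S_k}|K_e|$. Given the spins, the shells independently contain no kept edge, each with probability at least $e^{-2\Sigma_k}$. Therefore

$$M_q\le\prod_{k\ \rm interior}\overline{\exp\big(-2q\,e^{-2\Sigma_k}\big)}. \tag{6}$$

By tightness, each factor is at most $1-c$ when $q\ge2$. This handles bounded $q$. For large $q$ and $k\ge k(q)$, Lemma 1(a) bounds each factor by

$$e^{-2\sqrt q}+P\big(\Sigma_k>\tfrac14\log q\big)\le e^{-c(\log q)^\gamma}.$$

For large $n$ there are at least $n/9$ such factors, which proves the bound.

*Lower bound in (i).* Put $h=1+\frac12\log q$, so that $\tanh^{2q}h\ge1-4e^{-2}>1/e$. Impose three conditions on $\Gamma$:

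- every coupling of level at least $k_1(h)$ is at least $h$;
- the boundedly many couplings of lower level exceed a small positive constant;
- the exterior coupling is nonnegative.

By Lemma 1(b), this event has probability at least $c_q\exp(-2NnCh^\gamma)$. On it, (F2) bounds $\langle S_xS_y\rangle$ below by the product of the $z_e$ along a path inside $B_n$. Thus $C_4^q\ge c_q'e^{-2Nn}$. Multiplying the two bounds proves the claim.

*Proof of (ii).* Define the tilted disorder law $d\tilde P=C_4^q\,dP/M_q$, and let $\mathcal D$ be its relative entropy with respect to $P$. Jensen's inequality bounds the $\tilde P$-mean of $\log C_4$ by $(q'-q)^{-1}\log(M_{q'}/M_q)$. Hence

$$\mathcal D\le\frac{qq'}{q'-q}\,\log\frac{M_{q'}^{1/q'}}{M_q^{1/q}}. \tag{7}$$

It suffices to show that $\mathcal D\ge c_qn$. Fix a shell of large level and condition on all other couplings. Let $\langle\cdot\rangle_0$ be the Gibbs average with the shell deleted. Then $\langle S_xS_y\rangle=U/V$, where

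$$U=\Big\langle S_xS_y\prod_{e\in\mathcal S_k}(1+z_eS_e)\Big\rangle_0,\qquad V=\Big\langle\prod_{e\in\mathcal S_k}(1+z_eS_e)\Big\rangle_0.$$

Since $V\le2^m$, Lemma 2 shows that the conditional mean of $C_4^q$ is at least $\delta^m(4^{-m}\|U\|)^{2q}$.

The polynomial $U$ has no constant term, because the shell separates $x$ from $y$. Let $E_k$ be the event that all couplings of the shell satisfy $|K_e|\le\eta$, where $\eta\le1/2$. On $E_k$ we have $|U|\le2^m\eta\|U\|$ and $V\ge2^{-m}$. Comparing with the conditional mean, and then averaging over the other couplings, gives

$$\tilde P(E_k)\le\delta^{-m}(16^m\eta)^{2q}P(E_k)\le\tfrac12P(E_k)$$

for a small enough $\eta=\eta(q)$.

By Pinsker's inequality, the marginal of $\tilde P$ on this shell has relative entropy at least $P(E_k)^2/2$. This is bounded below by Lemma 1(c). Relative entropy with respect to a product measure is at least the sum of the relative entropies of disjoint marginals. Summing over shells gives $\mathcal D\ge c_qn$.

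*Proof of (iii).* Since $0\le C_4\le1$,

$$M_q-r^{-\alpha q}\le P(C_4\ge r^{-\alpha})\le r^{\alpha q}M_q.$$

Apply (i) with $q=\alpha^{-2}$ on the left and $q=\alpha^{-1}$ on the right. ∎

### Moments after a quench

We first show that local equilibrium fixes the moments up to constants.

**Lemma 3.** Let $\nu$ be a flip-symmetric law on the spins, depending arbitrarily on the couplings. Suppose that the inner spins of $B_{n+1}$ have the Gibbs distribution given all other spins. Then, for large $n$, the ratio $\overline{|\nu(S_xS_y)|^{2q}}/M_q$ lies between positive constants independent of $n$ and $\nu$.

*Proof.* The marginal of $\nu$ on $B_n$ is the Gibbs measure of that block with an extra coupling $K_{\rm out}$ between its poles $v,v'$. At least one of these poles is an inner site of $B_{n+1}$. Flipping it shows that $|K_{\rm out}|\le\Sigma$, where $\Sigma$ is the sum of $|K_e|$ over the other $n$-blocks of $B_{n+1}$.

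Since $b\ge4$, the top cell of $B_n$ has a line $\mathcal L$ whose sub-blocks contain neither marked bond. Replace these sub-blocks by edges, and let $\langle\cdot\rangle_0$ be the free Gibbs average in $B_n$ with those edges deleted. Then

$$\nu(S_xS_y)=\frac{U_0+z_{\rm out}U_1}{V},\qquad U_i=\Big\langle S_xS_y(S_vS_{v'})^i\prod_{e\in\mathcal L}(1+z_eS_e)\Big\rangle_0.$$

Since $1-|z_e|\ge e^{-2|K_e|}$, the normalization satisfies

$$\exp\Big(-2\Sigma-2\sum_{e\in\mathcal L}|K_e|\Big)\le V\le2^{s+1}.$$

Because $\prod_{e\in\mathcal L}S_e=S_vS_{v'}$, the polynomials $U_0$ and $U_1$ have the same set of coefficients. Put $W=\|U_0\|=\|U_1\|$. The variable $W$, the couplings of $\mathcal L$ and $\Sigma$ are independent.

On the one hand, $|\nu(S_xS_y)|\le2^{s+1}W/V$, and Lemma 1(a) bounds $\overline{e^{4q|K_k|}}$ uniformly for large $k$.

On the other hand, condition on the coefficients of $U_0$. By Lemmas 2 and 1(c), with probability bounded below we have both $|U_0|\ge2^{-s}W$ and $\Sigma\le4^{-s}/2$. In that case $|\nu(S_xS_y)|\ge4^{-s-1}W$.

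The moment is therefore comparable to $\overline{W^{2q}}$ for every admissible $\nu$, including the equilibrium measure. ∎

*Proof of Theorem 2.* We combine entropy dissipation [12] with canonical paths [13]. Let $\pi$ be the Gibbs measure, and let $g_t^2\pi$ be the law at time $t$, with $g_t\ge0$. For an $(n+1)$-block $B$, put

$$\mathcal E_B(g)=\sum_{\{\sigma,\sigma'\}}\min[\pi(\sigma),\pi(\sigma')]\,[g(\sigma)-g(\sigma')]^2,$$

where the two configurations differ at one inner site of $B$.

The relative entropy with respect to $\pi$ is initially at most $2\beta\sum_e|J_e|$. By the inequality $(a-a')\log(a/a')\ge4(\sqrt a-\sqrt{a'})^2$, it decreases at a rate of at least $4\sum_B\mathcal E_B(g_t)$. Including the average over blocks in the overline, we get

$$\int_0^\infty\overline{\mathcal E_B(g_t)}\,dt\le CN^{n+1}. \tag{8}$$

Order the inner sites of a block recursively: first those of its top cell, then those of each sub-block in turn. Let $d_k$ be the largest number of bonds joining an initial segment to the remaining inner sites of a $k$-block. A pole of a $k$-block has degree $b^k$. Hence $d_{k+1}\le d_k+2Nb^k$, and so $d_k\le Nb^k$. Let $X$ be the largest sum of $|J_e|$ over such a cut in $B$.

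Fix all spins except the inner ones of $B$. Join two configurations $\sigma,\sigma'$ by updating the sites in order. If $\omega$ is an intermediate configuration and $\omega^*$ takes the complementary spins from $\sigma$ and $\sigma'$, then

$$\pi(\sigma)\pi(\sigma')\le e^{4\beta X}\pi(\omega)\pi(\omega^*).$$

Apply this at the endpoint of smaller weight of each step. Given the step, $\omega^*$ determines $(\sigma,\sigma')$. Cauchy–Schwarz along the paths then yields

$$\|g-\pi_Bg\|_2^2\le R\,\mathcal E_B(g),\qquad R=N^{n+1}e^{4\beta X}.$$

Here $\pi_B$ is the conditional Gibbs average over the inner spins, and the norms refer to $\pi$. Bounding the maximum over cuts by a sum gives $\overline R\le\exp(Cb^n)=\exp(Cr^{D-1})$.

The law $(\pi_Bg_t^2)\pi$ satisfies the hypotheses of Lemma 3. Its $L^1$ distance from the true law is

$$\Delta_t=\|g_t^2-\pi_Bg_t^2\|_1\le2\|g_t^2-(\pi_Bg_t)^2\|_1\le4\|g_t-\pi_Bg_t\|_2.$$

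By (8) and Cauchy–Schwarz, for small enough $c_0$,

$$\frac1t\int_t^{2t}\overline{\Delta_{t_w}}\,dt_w\le4\Big(\frac{CN^{n+1}\overline R}{t}\Big)^{1/2}\le t^{-1/4}.$$

Thus $\overline{\Delta_{t_w}}\le t^{-1/8}$ outside a set of length at most $t^{7/8}$. At the remaining times, the $q$-th moments of $C_4$ under the two laws differ by $O(t^{-\min(1,2q)/8})$. This is smaller than any power of $1/r$, whereas Theorem 1(i) and monotonicity in $q$ bound $M_q$ below by a power. Lemma 3 completes the proof. ∎

### Computation of $\tau(q)$ near six dimensions

The critical replica action is [14]

$$\int d^Dx\,\Big[\tfrac14\operatorname{tr}(\nabla Q)^2-\tfrac w6\operatorname{tr}Q^3\Big],$$

where $Q$ is symmetric with zero diagonal. In the zero-replica limit, the fixed point is $w^2/(4\pi)^3=\epsilon/2+O(\epsilon^2)$.

The exponent $\tau(q)$ is twice the dimension of the sum, over all pairings of $2q$ distinct replicas, of products of $q$ fields [6]. Write this operator as

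$$O_q=T^{a_1\cdots a_{2q}}Q_{a_1a_2}\cdots Q_{a_{2q-1}a_{2q}},$$

where $T$ is totally symmetric and vanishes when two indices coincide.

Disconnected diagrams exponentiate, so only connected ones contribute to the dimension. A connected diagram with $2\ell$ cubic vertices that renormalizes $j$ factors of $O_q$ has $2j$ legs and $\ell-j+1$ loops, once the operator vertex is removed. Its multiplicity grows as $q^j$. The highest power at order $\epsilon^\ell$ is therefore $q^{\ell+1}$, and it comes from trees.

A tree has no closed index loop. Of the $4j$ ends of its $2j$ index lines, $2j$ lie on $T$. No line can have both ends there, so each line has exactly one. The constraint $Q_{aa}=0$ adds a term to the propagator that identifies two distinct lines. This term vanishes against $T$, so the constraint may be dropped.

The remaining diagrams only permute the indices of $T$. They give the same result for any symmetric traceless $T$ and any matrix size. We may therefore use $2\times2$ matrices and $T=(1,i)^{\otimes2q}$:

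$$Q=\chi\mathbb 1+\rho\begin{pmatrix}\cos\varphi&\sin\varphi\\ \sin\varphi&-\cos\varphi\end{pmatrix},\qquad O_q\propto(\rho e^{i\varphi})^q.$$

We now use the large-charge method [15], which has been applied to cubic $O(N)$ theories in [16]. It identifies the sum of these leading terms with the classical energy of the homogeneous solution of charge $q$ on $\mathbb R\times S^5$. The sphere has volume $\pi^3$, and the conformal mass squared is $4$. If $\varphi$ rotates with frequency $\mu$, the energy is the stationary value, over $\mu,\chi,\rho$, of

$$\mu q+\pi^3\Big[2\chi^2+\tfrac12(4-\mu^2)\rho^2-\tfrac w3\chi^3-w\chi\rho^2\Big].$$

Put $\mu=2u$. Stationarity in $\rho\ne0$ gives $w\chi=2(1-u^2)$. Inserting $w^2=32\pi^3\epsilon$ and doubling, we find

$$\tau(q)=4uq+\frac{(1-u^2)^2(2+u^2)}{6\epsilon}.$$

Stationarity in $u$ gives (2), and $\alpha=\tau'(q)=4u$ gives (4).

As a check, consider one loop. Each of the $q(q-1)/2$ pairs of factors can exchange four different fields. Each exchange lowers the dimension by $w^2/(4\pi)^3=\epsilon/2$. Hence $\tau(q)-q\tau(1)=-2\epsilon q(q-1)$, in agreement with (3). We have not compared the next two coefficients with [7].

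## Supporting Information: the critical point of the diamond lattice

We prove the Proposition. Steps 1 and 3 adapt ideas of Pei [9], who used unimodality, peakedness and a triangular comparison law to prove low-temperature order.

Put $G_k(h)=P(|K_k|>h)$, $\phi(p)=1-(1-p^2)^b$ and $p_*=4/(3b)$. Then

$$\frac{\phi(p_*)}{p_*}\ge\frac43-\frac{32}{27b}>1.$$

The map $\phi$ fixes $0$ and $1$, and is first convex and then concave. Its iterates starting from $p_*$ therefore increase to $1$.

**1. Unimodality is preserved.** The variable $y=-\log\tanh|K|$ has density $g(y)/\sinh y$, where $g(y)$ is the density of $K$ at the corresponding point. Thus $K$ is unimodal exactly when $g$ is nondecreasing. Series composition adds the variables $y$. The identity

$$\frac{\sinh y}{\sinh v\,\sinh(y-v)}=\coth v+\coth(y-v)$$

shows that the new $g$ is $2\int_0^yg(v)g(y-v)\coth v\,dv$, which is nondecreasing. Independent sums preserve symmetric unimodality (Wintner's theorem). Hence every $G_k$ is convex.

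**2. A criterion for the paramagnet.** Let $v_k=\overline{\tanh^2K_k}$. With $z=\tanh K$ and $z'=\tanh K'$,

$$1-\tanh^2(K+K')=\frac{(1-z^2)(1-z'^2)}{(1+zz')^2}.$$

By Jensen's inequality, the average over signs is at least the numerator. Therefore $v_{k+1}\le\phi(v_k)\le bv_k^2$. The set $\mathcal P$ of $\beta$ for which $K_k\to0$ is thus $\{\beta:v_k<1/b\text{ for some }k\}$. It is open and contains all small $\beta$.

**3. A criterion for order.** We claim that there is $A$ such that, if $G_k(A)\ge p_*$ for some $k$, then $\beta\notin\mathcal P$.

Suppose that $G_k(h)\ge p(1-h/a)_+$ for all $h\ge0$, with $a\ge1000$. Put $a'=a-\frac12\log2$ and $\theta=(pa'/a)^2$. By (F3), the coupling of each line has tail at least $\theta(1-h/a')_+^2$. This is the tail of a variable that is triangular on $[-a',a']$ with probability $\theta$, and zero otherwise.

For symmetric unimodal $Z$, the probability $P(|Z+y|>h)$ is nondecreasing in $|y|$. Replacing the lines one at a time by these comparison variables can therefore only lower the tail of their sum.

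A nonempty sum of triangular variables has density at most $1/a'$. With four or more terms the bound is $151/(315a')$, the central density of a sum of eight uniform variables of width $a'$. Fewer than four terms are nonzero with probability at most $4(1-\theta)$, even when we condition on at least one being nonzero. The assumed bound thus holds at level $k+1$ with

$$p_{\rm new}=\phi(pa'/a),\qquad a_{\rm new}=\frac{a'}{2\min\{1,\ 151/315+4(1-\theta)\}}.$$

If $p\ge0.999$ and $a\ge1000$, then $\theta\ge0.9973$. It follows that $p_{\rm new}\ge0.999$ and $a_{\rm new}\ge1.01a$. This region is invariant, and in it the couplings do not tend to zero.

In every case $a_{\rm new}\ge a/3$, and $p_{\rm new}\to\phi(p)$ as $a\to\infty$. Starting from $(p_*,A)$ with $A$ large, we therefore reach the invariant region in a fixed number of steps. This proves the claim.

The claim excludes large $\beta$ from $\mathcal P$, so $0<\beta_c<\infty$. Since $\mathcal P$ is open, $\beta_c$ lies in its closure but not in $\mathcal P$. Also, $G_k(A)$ is lower semicontinuous in $\beta$. At $\beta_c$ we conclude that

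$$v_k\ge1/b\quad\text{and}\quad G_k(A)\le p_*\qquad\text{for all }k. \tag{9}$$

**4. Tightness.** A convex, nonincreasing, integrable $G\ge0$ satisfies

$$\int_A^\infty G^2\le\tfrac23G(A)\int_A^\infty G.$$

To see this, let $L(p)$ be the length of $\{h\ge A:G(h)>p\}$. The two integrals equal $\int2pL\,dp$ and $\int L\,dp$. The convex function $L$ is a positive mixture of functions $(p'-p)_+$ with $p'\le G(A)$, and for each of these the ratio of the integrals is $2p'/3$.

The modulus of a line's coupling is at most the smaller of its two moduli. By (9),

$$\overline{|K_{k+1}|}\le b\int_0^\infty G_k^2\le bA+\tfrac89\,\overline{|K_k|}.$$

The first moments are bounded, so the sequence is tight.

**5. Large couplings persist.** By (9) and symmetry,

$$P(\tanh K_k\ge p_*)\ge\tfrac12\big(1/b-p_*^2\big)\ge\frac1{4b}.$$

If every bond of a cell has $\tanh K_e\ge p\ge0$, then (F3) gives $\tanh K\ge\phi(p)$. Choose $j$ such that the $j$-th iterate of $\phi$ from $p_*$ exceeds $\tanh(1+\log2)$. Then, for every $k$,

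$$P(K_{k+j}\ge1+\log2)\ge(4b)^{-(2b)^j}.$$

This completes the proof of (1). ∎
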